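# Exact decay law of the non-periodic delay mechanism in scattering off two oscillating disks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time effect of low-velocity delays in scattering off two harmonically oscillating hard disks. For a broad incident beam that contains no slow particles, we prove that the survival probability lies between two constant multiples of $t^{-3}(\ln t)^{-\kappa}$. Here $\kappa=\log_2(1+L/R)$, $R$ is the radius of the disks and $L$ is the gap between the regions they sweep. For two balls in $d$ dimensions the law is $t^{-(d+1)}(\ln t)^{-(d-1)\kappa}$. The delay comes from a cascade of about $\log_2\ln t$ encounters, each of which roughly squares the speed. The same cascade forces the uncertainty dimension of the delay function to be at least $2/3-O(\alpha^{1/\kappa})$ at small launch angle $\alpha$.

## I. Introduction

The fraction of particles that remain in a scattering region after a long time reveals what delays them. In static hyperbolic systems it decays exponentially, while marginal orbits and KAM tori lead to power laws [1].

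A moving target can also delay a particle by taking away almost all of its energy. Following the study of two oscillating disks by Antillón *et al.* [2], Papachristou *et al.* [3] identified this mechanism. They found numerically a fractal-like delay function with uncertainty dimension between 0.52 and 0.63, and a decay with fitted exponent $-2.38$. Later work related the low-velocity peaks to unstable periodic orbits [4] and located them analytically for a single scatterer [5]. Power laws have been observed in other driven systems [6–8], and there are rigorous results on closed Fermi–Ulam models (e.g. [9]). To our knowledge, the decay law produced by the low-velocity mechanism has not been derived, even heuristically.

Our aim is to prove this law for the exact dynamics, at arbitrary amplitude. It is not a pure power law: it contains a logarithmic factor whose exponent is set by the geometry. The reason is that slow particles leave the target along its normal. The corresponding reflection rule is known in the theory of pinball billiards as the slap map [10]. We also use two classical techniques, convexity of distances under repulsive collisions [11] and distortion estimates along expanding curves [12].

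Section II describes the model, Sec. III states the results and Sec. IV proves them. Section V contains the conclusions and open questions.

## II. Description of the model

We use the model of Ref. [3] in any dimension $d\ge2$, with the unit of time chosen so that $\omega=1$. We write $\mathbf r=(x,\mathbf y)$ and call $h=|\mathbf y|$ the *height*. Two balls of radius $R$ have centers
$$\mathbf c_i(t)=\big((-1)^iD/2+A\sin(t+\phi_i),\,\mathbf 0\big),\qquad i=1,2,$$
with $A>0$ and arbitrary phases. We assume $L=D-2R-2A>0$ and set
$$\Lambda=1+L/R,\qquad \kappa=\log_2\Lambda .$$
At a collision with outward normal $\mathbf n$ and ball velocity $\mathbf V$,
$$\mathbf u\to\mathbf u+J\mathbf n,\qquad J=2(\mathbf V-\mathbf u)\cdot\mathbf n\ge0,\qquad u^2\to u^2+2J\,\mathbf V\cdot\mathbf n. \tag{1}$$

The center $\mathbf c_i$ traces a segment $S_i$. The ball sweeps the convex region $K_i$ of points within distance $R$ of $S_i$. A *visit* is a maximal time interval spent in $K_1$ or $K_2$. It may contain several collisions, and its *impulse* $I$ is the sum of their $J$'s. Visits are separated by free *flights*, and by convexity they alternate between the two regions.

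The scattering region $B$ is a ball of radius $R_0$ containing $K_1\cup K_2$ in its interior. The delay $T$ is the time spent in $B$, and $N$ is the number of visits.

On a fixed surface with normal $\boldsymbol\nu$, define the flux measure
$$\mathrm d\mu=|\mathbf u\cdot\boldsymbol\nu|\,\mathrm dS\,\mathrm d^du\,\mathrm dt,\qquad t \bmod 2\pi .$$
By Liouville's theorem, the maps between surface crossings preserve $\mu$. If we select one crossing of $\partial K_1\cup\partial K_2$ on each orbit of a family of incident orbits, the family therefore has the same measure as the selected crossings. Time reversal preserves $\mu$, exchanges entries and exits, and changes only the phases $\phi_i$. Every lemma below thus has a time-reversed version.

We discard two null sets: orbits that rest on or slide along $\partial K_i$, and orbits whose collisions accumulate in finite time. For the second set, Lemma 1(c) below and $L>0$ keep the speed bounded on bounded time intervals. Collision states with speed below a given bound and a finite accumulation time form a forward invariant set of finite measure for the measure-preserving collision map. The time remaining before accumulation decreases strictly along orbits, so Poincaré recurrence shows that this set is null.

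The letters $c,C$ denote positive constants, and $a\asymp b$ means $cb\le a\le Cb$.

## III. Results

### A. Decay law

A *beam* is a probability measure $\rho\,\mathrm d\mu$ on the incoming states at $\partial B$, where $\rho$ is bounded and vanishes unless $v_1\le u\le v_2$, with $0<v_1<v_2$. Let $P(t)$ be the probability that $T>t$.

**Theorem 1.**

*(a) For every beam and all large $t$,*
$$P(t)\le C\,t^{-(d+1)}(\ln t)^{-(d-1)\kappa}.$$

*(b) For every $v_2>0$ there is $v_*\in(0,v_2)$ with the following property. If $v_1\le v_*$ and $\rho$ is bounded away from zero on the incoming states with $v_*\le u\le v_2$, then*
$$P(t)\asymp t^{-(d+1)}(\ln t)^{-(d-1)\kappa}\qquad(t\to\infty).$$

*(c) For the beams in (b), conditionally on $T>t$, a single flight takes all but $o(t)$ of the delay with probability tending to one. Moreover, for all $j\geq 0$,*
$$\limsup_{t\to\infty}\ \mathrm{Prob}\big(|N-\log_2\ln t|>j\ \big|\ T>t\big)\le C\Lambda^{-j/2}.$$

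For the parameters of Ref. [3] ($d=2$, $R=1$, $D=3$, $A=0.1$) we have $\Lambda=1.8$ and $\kappa\approx0.848$. Part (c) makes quantitative the observation made there that long-lived orbits cross between the disks only a few times.

The condition $v_1>0$ ensures that the delay is created by the scattering. The ensemble of Ref. [3] starts at the origin with $u_0$ uniform in $(0,2]$. Its particles with $u_0<L/(2t)$ have not reached a disk by time $t$, so its surviving fraction is at least $L/(4t)$. The fitted value $-2.38$ therefore cannot be the asymptotic exponent of that fraction.

### B. Fractal-like structure

As in Ref. [3], launch the particle from the origin at time zero, with speed $u_0$ and at an angle $\alpha>0$ to the axis. Fix $v>0$ and a threshold $T_0>0$. Call $u_0\in(0,v]$ *uncertain* at resolution $\Delta$ unless $T(u_0)$ and $T(u_0+\Delta)$ are both defined and differ by at most $T_0$. If $f(\Delta)$ is the uncertain fraction, the uncertainty dimension is
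$$d_u=1-\limsup_{\Delta\to0}\frac{\ln f(\Delta)}{\ln\Delta}.$$

**Theorem 2.** *For all sufficiently small $\alpha>0$, $\;d_u\ge\frac23-C\alpha^{1/\kappa}$.*

The breaking of the structure at small scales reported in Ref. [3] is thus only a local effect. Uncertain points exist at every resolution, and for small enough $\alpha$ the dimension exceeds all the values tabulated there.

## IV. Derivation of the results: the slowing cascade

The idea is to follow a long-delayed orbit backwards from its slowest flight. A particle of speed $u\ll1$ penetrates a depth of order $u$ into $K_i$, where the wall moves at a speed of order $\sqrt u$. It is thrown back along the normal, which multiplies its height by $\Lambda$ at the next region. About $\log_2\ln t$ such steps lead from speed $1/t$ to the beam speed. The slow flight must therefore begin within a distance of order $\Lambda^{-\log_2\ln t}=(\ln t)^{-\kappa}$ of the axis. The flux of such flights is of order $t^{-(d+1)}(\ln t)^{-(d-1)\kappa}$. We now prove these statements.

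### A. A single visit

We drop the index $i$. Let $\mathbf p(\mathbf r)$ be the point of $S$ nearest to $\mathbf r$, and let $g=|\mathbf r-\mathbf p|$. The entry and exit speeds of a visit are $u$ and $u'$.

**Lemma 1.**

*(a) The height $h$ is a convex function of time along the whole orbit, and $g$ is convex during a visit. At a collision, $\dot h$ increases by $Jh/R$ and $\dot g$ by at least $Jg/R$.*

*(b) A visit lasts at most $2\pi$.*

*(c) $u'\le u+(2+2\pi)A$.*

*Proof.* (a) Distances to convex sets are convex along straight lines. The transverse part of $\mathbf n$ is $\mathbf y/R$, which gives the jump of $\dot h$. The nearest-point property gives
$$(\mathbf r-\mathbf p)\cdot(\mathbf p-\mathbf c)\ge0. \tag{2}$$
Hence the jump of $\dot g$ is $J(\mathbf r-\mathbf c)\cdot(\mathbf r-\mathbf p)/(Rg)\ge Jg/R$. At a zero of $g$ or $h$, convexity follows from nonnegativity.

(b) By convexity, $g<R$ in the interior of the visit. Between two successive turning times, $\mathbf c(t)$ runs over all of $S$, so at some moment it coincides with $\mathbf p(\mathbf r(t))$. At that moment $g=|\mathbf r-\mathbf c|\ge R$. Thus the interior of a visit cannot contain two turning times.

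(c) The relative speed $|\mathbf u-\mathbf V|$ is preserved by collisions and changes at a rate at most $A$ between them. Now use (b) and $|\mathbf V|\le A$. ∎

**Lemma 2.** *If $u$ is small enough, then $I\le2(u+u')$ and $u'\le C\sqrt u$. Consequently, with $\hat u=\min(u,1)$, any two speeds $u,w$ separated by $m$ visits, in either order, satisfy*
$$\hat w\le C\,\hat u^{\,2^{-m}}, \tag{3}$$
*with $C$ independent of $m$.*

*Proof.* By Lemma 1, the depth $\delta=R-g$ is at most $2\pi u$. For small $u$ we thus have $g\ge R/2$. Since $\dot g$ increases by at most $u+u'$ in total, $I\le2(u+u')$.

At a collision, $R^2-g^2=(\mathbf p-\mathbf c)\cdot[(\mathbf r-\mathbf c)+(\mathbf r-\mathbf p)]$. Using (2) twice,
$$|\mathbf p-\mathbf c|^2\le R\,|\mathbf p-\mathbf c|\,|n_x|\le R^2-g^2\le 2R\delta. \tag{4}$$
If $\mathbf p$ is an endpoint of $S$, harmonic motion gives $V^2\le2A|\mathbf p-\mathbf c|$, so $(\mathbf V\cdot\mathbf n)^2\le4A\delta$. Otherwise $|\mathbf p-\mathbf c|=R|n_x|$, so $(\mathbf V\cdot\mathbf n)^2\le2A^2\delta/R$. In both cases $|\mathbf V\cdot\mathbf n|\le C\sqrt u$. By (1),
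$$u'^2-u^2\le CI\sqrt u\le 2C(u+u')\sqrt u,$$
and so $u'\le C\sqrt u$. After enlarging $C$, the bound $\hat u'\le C\sqrt{\hat u}$ holds for all speeds. Iteration and time reversal give (3). ∎

In particular $\hat u'\ge c\hat u^2$. This is the lower bound on the outgoing speed that was invoked qualitatively in Ref. [3].

### B. Motion away from the axis

**Lemma 3.** *Suppose that $\dot h\ge0$ at some point of a flight joining the two regions, and that at least $m\ge1$ visits follow. Then $h\le R\Lambda^{1-m}$ at that point.*

*Proof.* By convexity, $h$ is nondecreasing from then on. Let $h_1,\dots,h_m$ be the entry heights of the following visits. For $k<m$, the $k$-th of these visits reverses the sign of $u_x$, so its impulse is at least $|u_x'|$. After it, $\dot h\ge h_k|u_x'|/R$ by Lemma 1(a). The next flight lasts at least $L/|u_x'|$, so $h_{k+1}\ge\Lambda h_k$. Finally, $h_m\le R$. ∎

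Consider an orbit of a beam with $N\ge2m$, at its $m$-th exit. Lemma 3 or its reverse gives $h\le R\Lambda^{1-m}$ there, and the speed is at most $v_2+Cm$. The part of $\partial K_i$ with $h\le\eta$ has area at most $C\eta^{d-1}$. Hence
$$\mathrm{Prob}(N\ge2m)\le Cm^{d+1}\Lambda^{-m}. \tag{5}$$

Next we show that almost every slow particle is sent away from the axis. Fix a small $\epsilon$ and put $\beta=\epsilon^{1/16}$. Consider an entry with speed at most $\epsilon$, at time $t_0$ and point $\mathbf r_0$. Let $u_\perp$ be its inward normal velocity and $h_0$ its height. Put $\mathbf p_0=\mathbf p(\mathbf r_0)$ and $\mathcal T=\{s:\mathbf c(s)=\mathbf p_0\}$. The set $\mathcal T$ has one or two points per period. Call the entry *good* if
$$u_\perp\ge\beta\epsilon,\qquad \mathrm{dist}(t_0,\mathcal T)\ge\beta,\qquad h_0\ge\beta .$$
An exit is good if its time reverse is good. Integrating $\mathrm d\mu$ gives
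$$\mu(\text{crossings with }u\le\epsilon\text{ that are not good})\le C\epsilon^{\,d+1+1/16}. \tag{6}$$

**Lemma 4.** *For small $\epsilon$, a good entry is followed by an exit with $u'>\epsilon$, $\dot h>0$ and $h\ge h_0/2$.*

*Proof.* By Lemma 2, the speed is $O(\sqrt\epsilon)$ throughout the visit and the next flight. So the other region is not reached within time $2\pi$, and $h\ge h_0/2$ during the visit.

Let $s$ be the first point of $\mathcal T$ after $t_0$, and let $\xi=s-t_0\in[\beta,2\pi]$. Without collisions the particle would be at $\bar{\mathbf r}=\mathbf r_0+\xi\mathbf u$ at time $s$, and
$$|\bar{\mathbf r}-\mathbf c(s)|^2=R^2-2R\xi u_\perp+\xi^2u^2\le R^2-R\beta^2\epsilon .$$
The true position is outside the ball, so $|\mathbf r(s)-\bar{\mathbf r}|\ge\beta^2\epsilon/2$. There is therefore a first collision at some time $t_1\in(t_0,s)$.

By (4) and $|\mathbf r(t_1)-\mathbf r_0|\le2\pi\epsilon$, we have $|\mathbf c(t_1)-\mathbf p_0|\le C\sqrt\epsilon$. For harmonic motion this implies $\mathrm{dist}(t_1,\mathcal T)\le C\epsilon^{1/4}$. The points of $\mathcal T$ before $t_0$ are at distance at least $\beta\gg\epsilon^{1/4}$ from $t_1$, so $s-t_1\le C\epsilon^{1/4}$.

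Since $|\mathbf r(s)-\bar{\mathbf r}|\le I(s-t_1)$, we obtain $I\ge c\epsilon^{7/8}$. Lemma 2 gives $u'\ge I/2-\epsilon>\epsilon$. Lemma 1(a) gives, at the exit,
$$\dot h\ge-\epsilon+I\beta/(2R)\ge-\epsilon+c\epsilon^{15/16}>0. \qquad ∎$$

### C. Upper bound on the survival probability

*Proof of Theorem 1(a).* Take $\epsilon=t^{-\gamma}$, where $\gamma<1$ is defined by $\gamma(d+1+\frac1{16})=d+1+\frac1{32}$. Call an orbit *exceptional* if $N\ge M\ln t$, or if it has a crossing of speed at most $\epsilon$ that is not good. For a large constant $M$, (5) and (6) show that exceptional orbits have probability $O(t^{-d-1-1/32})$.

A non-exceptional orbit has at most one exit of speed at most $\epsilon$. Indeed, suppose that visits $j<k$ both end in such exits. Lemma 4, applied to visit $j+1$, shows that $k\ge j+2$ and that $\dot h>0$ after visit $j+1$. Its reverse shows that $\dot h<0$ before visit $k$. This contradicts the convexity of $h$.

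All visits and all other flights together take a time $O(t^\gamma\ln t)=o(t)$. If $T>t$, there is thus exactly one such exit. It ends some visit $k$, and its speed is at most $4R_0/t$. The incident speed is at least $v_1$, so (3) gives
$$k\ge n_t-C,\qquad n_t=\log_2\ln t. \tag{7}$$

By the reverse of Lemma 4, at the entry of visit $k$ we have $\dot h<0$ and a height at least half the exit height. This entry is preceded by $k-1$ visits. The reverse of Lemma 3 then bounds the exit height:
$$h\le2R\Lambda^{2-k}. \tag{8}$$
Selecting this exit on each orbit and integrating $\mathrm d\mu$, we find
$$\mathrm{Prob}(T>t,\ \text{non-exceptional},\ k\ge l)\le Ct^{-(d+1)}\Lambda^{-(d-1)l}. \tag{9}$$
Taking $l=n_t-C$ proves (a). ∎

### D. Construction of the cascade

Let $\mathbf p_*$ be the inner endpoint of $S$, and let $\mathbf e$ be the axial unit vector pointing to the other region. If $\tau$ is a turning time at $\mathbf p_*$, then
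$$\mathbf c(t)=\mathbf p_*-a(t-\tau)\,\mathbf e,\qquad a(s)=A(1-\cos s).$$
We describe an entry through the inner cap of $K$ by its position $\mathbf p_*+R\boldsymbol\nu$ and its velocity $u\mathbf w$, where
$$\boldsymbol\nu=\sqrt{1-|\theta|^2}\,\mathbf e+\theta,\qquad \mathbf w=-\sqrt{1-|\psi|^2}\,\mathbf e+\psi,$$
and $\theta,\psi$ are transverse vectors. Let $\xi\in(0,2\pi)$ be the time remaining until the next such turning time $\tau$. Put
$$\lambda=\sqrt{u\xi},\qquad \sigma=\sqrt{u/\xi},$$
so that $u=\lambda\sigma$ and $\lambda\le2\pi\sigma$.

**Lemma 5.** *There is $\sigma_*>0$ with the following property. If $|\theta|,|\psi|\le\sigma_*$ and $\sigma\le\sigma_*(2\pi-\xi)$, the visit has exactly one collision. The particle then enters the opposite inner cap at time $t'$, with*
$$u'=\lambda F,\qquad t'=\tau+H/\lambda,$$
$$\theta'=\Lambda\theta+O(|\theta|^2+\sigma),\qquad \psi'=\theta+O(\sigma). \tag{10}$$
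*Here $F,H,\theta',\psi'$ are smooth functions of $(\lambda,\sigma,\theta,\psi)$ near the origin, where $F=\sqrt{8A}$ and $FH=L$.*

*Proof.* At time $\tau-s$, with $0\le s\le\xi$, the freely moving particle is at $R\boldsymbol\nu+\mathbf b$ relative to the center, where $\mathbf b=u(\xi-s)\mathbf w+a(s)\mathbf e$. Contact means
$$2R\,\boldsymbol\nu\cdot\mathbf b+|\mathbf b|^2=0 .$$
This requires $\boldsymbol\nu\cdot\mathbf b\le0$, and hence $a(s)\le2\lambda^2$. So $s$ is within $C\lambda$ of $0$ or $2\pi$. The second case is excluded by the hypothesis on $2\pi-\xi$. Thus $s=\lambda z$ with $0\le z\le C$, and
$$\mathbf b=\lambda^2\big[(1-\sigma z)\mathbf w+\lambda^{-2}a(\lambda z)\mathbf e\big].$$
After division by $2R\lambda^2$, the contact equation is smooth in $(z,\lambda,\sigma,\theta,\psi)$. When the last four variables vanish it reads $Az^2/2=1$. By compactness and the implicit function theorem it has a unique root in $[0,C]$. This root is smooth and satisfies $\sigma z<1$, that is, $s<\xi$.

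At the collision, $\mathbf n=\boldsymbol\nu+O(\lambda^2)$ and $\mathbf V=A\sin(\lambda z)\,\mathbf e$. By (1), the outgoing velocity is $\lambda\mathbf F$ with $\mathbf F$ smooth. For $\lambda=\sigma=0$ we have $\mathbf F=2Az(\mathbf e\cdot\boldsymbol\nu)\boldsymbol\nu$. Put $F=|\mathbf F|$.

There is no second collision. The quantity $(\mathbf r-\mathbf c)\cdot\mathbf n-R$ starts at zero with positive derivative, and it is convex until time $\tau$. Afterwards $\mathbf r\cdot\mathbf n$ keeps increasing, while $\mathbf c\cdot\mathbf n\le\mathbf c(\tau)\cdot\mathbf n$.

The outgoing ray meets the opposite cap transversally, after a smoothly varying distance $\ell$. Hence $H=\ell/F-\lambda^2z$. For $\lambda=\sigma=0$ the ray is along $\boldsymbol\nu$, so $\psi'=\theta$ and $R\theta'=(R+\ell)\theta$, with $\ell=L+O(|\theta|)$. This gives (10). ∎

Call a smooth curve of entries *steep* if $\xi$ increases along it and
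$$\frac{|\mathrm du|}{u}+|\mathrm d\theta|+|\mathrm d\psi|\le\frac{2u}{L}\,\mathrm d\xi. \tag{11}$$
On such a curve, $\mathrm d\ln\lambda$ and $-\mathrm d\ln\sigma$ both equal $(1+O(u))\,\mathrm d\xi/(2\xi)$. The differentials of $F,H,\theta',\psi'$ are therefore $O(\sigma)\,\mathrm d\xi/\xi$. Since $\mathrm d\xi'=-\mathrm dt'$,
$$\frac{\mathrm du'}{u'}=(1+O(\sigma))\frac{\mathrm d\xi}{2\xi},\qquad \mathrm d\xi'=(1+O(\sigma))\frac{H\,\mathrm d\xi}{2u^{1/2}\xi^{3/2}}. \tag{12}$$
For the image curve, the ratio of the right side of (11) to the left side is $(2FH/L)(1+O(\sigma))$, which is close to 2. After decreasing $\sigma_*$, steep curves are thus mapped to steep curves.

In the next lemma, subscripts number the successive entries, starting from zero.

**Lemma 6.** *There are constants $\theta_*,Z_0>0$ and an integer $m_*$ with the following property. Let $n\ge1$ and $Z\ge Z_0$. Consider a steep curve, parametrized by $\xi_0\in(0,2\pi)$, on which*
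$$u_0\le e^{-2^nZ},\qquad \theta_*/\Lambda\le\Lambda^n|\theta_0|\le\theta_*,\qquad|\psi_0|\le\theta_* .$$
*Then, on a set $G$ filling at least $9/10$ of $(0,2\pi)$, Lemma 5 applies to the first $n$ visits,*
$$c\,2^{k-n}u_0^{2^{-k}}\le u_k\le C\,u_0^{2^{-k}}\qquad(0\le k\le n), \tag{13}$$
*and at most $m_*$ further visits occur. The constants do not depend on $n$ or $Z$.*

*Proof.* Put $\eta_k=2^{k-n}/20$. We keep only orbits with
$$\eta_k\le\xi_k\le2\pi-\eta_k\qquad(0\le k<n). \tag{14}$$

*Speeds and heights.* We show inductively that Lemma 5 applies as long as (14) holds. The relation $u_{k+1}\asymp\sqrt{u_k\xi_k}$ gives (13) by induction. It follows that
$$\sigma_k\le\bar\sigma_k:=C\,2^{(n-k)/2}\exp(-2^{n-k-1}Z).$$
The sum $\sum_{k<n}(2\Lambda)^{n-k}\bar\sigma_k$ tends to zero as $Z\to\infty$, uniformly in $n$. In particular, $\sigma_k\le\sigma_*\eta_k$ for large $Z$.

For $\hat\theta_k=\Lambda^{n-k}\theta_k$, (10) gives
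$$|\hat\theta_{k+1}-\hat\theta_k|\le C\big(\Lambda^{k-n}|\hat\theta_k|^2+\Lambda^{n-k}\bar\sigma_k\big).$$
Choose $\theta_*$ small and then $Z_0$ large. Summation gives $|\hat\theta_k-\hat\theta_0|\le|\hat\theta_0|/4$. This keeps $|\theta_k|$ and $|\psi_k|$ below $\sigma_*$ and closes the induction.

Since $\psi_n=\theta_{n-1}+O(\bar\sigma_{n-1})$, we also have $|\Lambda\psi_n-\hat\theta_0|\le|\hat\theta_0|/2$. Hence $\theta_n\cdot\psi_n>0$. At entry $n$ we therefore have $\dot h>0$ and $h\ge3R\theta_*/(4\Lambda)$. Lemma 3 bounds the number of remaining visits by a constant $m_*$.

*Size of $G$.* We construct intervals of generation $k=0,\dots,n-1$. On each of them, (14) holds up to index $k$, and $\xi_k$ increases through the whole of $[\eta_k,2\pi-\eta_k]$. Generation zero is the interval $[\eta_0,2\pi-\eta_0]$.

Given an interval $Q$ of generation $k\le n-2$, cut it at the points where $\xi_{k+1}$ passes through $0$ modulo $2\pi$. Discard the at most two incomplete end pieces. In each complete piece, keep the part on which (14) holds at index $k+1$. These parts form generation $k+1$, and $G$ is the union of generation $n-1$.

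On any piece, each of $\xi_0,\dots,\xi_{k+1}$ varies by at most $2\pi$. By (11) and (12), for $j\le k$ the quantities $\ln\xi_j$, $\ln u_j$ and $\ln H_j$ then vary by $O(\bar\sigma_j)$. So does $\ln(\mathrm d\xi_{j+1}/\mathrm d\xi_j)$. For large $Z$, the derivative $\mathrm d\xi_{k+1}/\mathrm d\xi_0$ therefore varies by a factor at most 2 on each piece. The same holds for $\mathrm d\xi_k/\mathrm d\xi_0$ on $Q$.

An incomplete piece has $\xi_k$-length $O(\bar\sigma_k)$, so it is a fraction $O(\bar\sigma_k)$ of $Q$. From a complete piece we remove a fraction at most $\eta_{k+1}$. The total fraction lost is at most
$$\sum_{k<n}\eta_k+C\sum_{k<n}\bar\sigma_k\le\tfrac1{10}. \qquad ∎$$

### E. Lower bound and typical long-lived orbits

*Proof of Theorem 1(b).* We work in the time-reversed system, with a large constant $Z$ to be fixed below. Put $\epsilon=L/(2t)$ and define $n$ by $2^nZ\le\ln(1/\epsilon)<2^{n+1}Z$.

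Take all $u_0\in[\epsilon/2,\epsilon]$ and all $\theta_0,\psi_0$ allowed by Lemma 6. For each choice, varying $\xi_0$ alone gives a steep curve, and we keep the entries with $\xi_0\in G$. The resulting set $Y$ satisfies
$$\mu(Y)\ge c\,\epsilon^{d+1}\Lambda^{-(d-1)n}\ge c\,t^{-(d+1)}(\ln t)^{-(d-1)\kappa}.$$

By (13), $ce^{-2Z}\le u_n\le Ce^{-Z}$ on $Y$. At most $m_*$ visits remain. By (3), if $Z$ is fixed large enough in terms of $v_2$, all later speeds lie in an interval $[v_*,v_2]$, where $v_*>0$ does not depend on $t$.

For large $t$, (13) also shows that all speeds after the first visit exceed $\epsilon$. Distinct points of $Y$ therefore lie on distinct orbits.

Now reverse time. We obtain a family of incident orbits of measure $\mu(Y)$, with speeds in $[v_*,v_2]$. Each of them crosses the gap at a speed at most $\epsilon$, so $T\ge L/\epsilon>t$. Since $\rho$ is bounded below on this family, the lower bound follows. The upper bound is (a). ∎

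*Proof of Theorem 1(c).* By (b), the conditional probability of the exceptional orbits tends to zero. For the other orbits, Sec. IV C gives the statement about the single flight, and (7) gives $N\ge n_t-C$.

If $N>n_t+j$, then either $k>n_t+j/2$, or $m=N-k>j/2$. By (9) and (b), the first event has conditional probability at most $C\Lambda^{-j/2}$.

For the second event we may assume $m\ge2$. Lemmas 3 and 4 show that the slow flight ends at a height at most $2R\Lambda^{2-m}$. By (7) and (8), it starts at a height at most $C\Lambda^{-n_t}$. Its length is at least $L$, so its direction lies within an angle $C(\Lambda^{-n_t}+\Lambda^{-j/2})$ of the axis. This multiplies the flux bound (9), with $l=n_t-C$, by $C(\Lambda^{-n_t}+\Lambda^{-j/2})^{d-1}$. Dividing by $P(t)$ and letting $t\to\infty$ proves the claim. ∎

### F. Uncertainty dimension

*Proof of Theorem 2.* For small $\alpha$, the particle enters an inner cap after a distance $\ell_0\ge L/2$, with $|\psi_0|=\sin\alpha$ and $|\theta_0|\asymp\alpha$. Since $\xi_0=\tau-\ell_0/u_0$, varying $u_0$ over one period of $\xi_0$ gives a steep curve.

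Choose $n$ so that $\theta_*/\Lambda\le\Lambda^n|\theta_0|\le\theta_*$, and put $k=n-m_*-1$ and $q=2^{-k}$. For small $\alpha$ we have $k\ge1$ and $q\le C\alpha^{1/\kappa}$. From now on the constants may depend on $\alpha$.

Let $U\to0$. Apart from two end pieces of length $O(U^2)$, the interval $U\le u_0\le2U$ consists of full periods of $\xi_0$. On each period, $\mathrm d\xi_0/\mathrm du_0$ is constant up to a factor $1+O(U)$. Lemma 6 thus provides a set $G_U\subset[U,2U]$ of length at least $0.8\,U$.

Let $t_k$ be the time of entry $k$. On the intervals of generation $k-1$, (12)–(14) give $u_j\asymp U^{2^{-j}}$ for $j\le k$, and
$$\Big|\frac{\mathrm dt_k}{\mathrm du_0}\Big|\asymp U^{-2}\prod_{j=0}^{k-1}u_j^{-1/2}\asymp U^{-3+q}. \tag{15}$$
The same calculation with one factor fewer shows that these intervals have length $\asymp U^{3-2q}$ in the variable $u_0$.

On $G_U$, all speeds after the visit that begins at $t_k$ are at least $cU^{q/2}$. Up to entry $n$ this follows from (13). For the remaining visits, (3) gives a speed at least $c\,u_n^{2^{m_*}}\asymp U^{q/2}$. The number of visits is bounded, so wherever $T$ is defined on $G_U$,
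$$0\le T-t_k\le CU^{-q/2}. \tag{16}$$

Given a small $\Delta$, define $U$ by $\Delta=U^{3-7q/4}$. Then $\Delta=o(U^{3-2q})$. The values $u_0$ for which $u_0$ and $u_0+\Delta$ both lie in $G_U$, and in the same interval of generation $k-1$, have total length at least $0.6\,U-o(U)$. For each of them, either one of the two delays is undefined, or (15) and (16) give
$$|T(u_0+\Delta)-T(u_0)|\ge cU^{-3q/4}-CU^{-q/2}>T_0 .$$
Hence $f(\Delta)\ge cU=c\,\Delta^{1/(3-7q/4)}$. This yields
$$d_u\ge1-\frac1{3-7q/4}\ge\frac23-q\ge\frac23-C\alpha^{1/\kappa}. \qquad ∎$$

## V. Conclusions and outlook

We have found the decay law of the low-velocity mechanism for two oscillating disks, up to constant factors. The exponent 3 comes from the flux of slow particles. The logarithmic factor is the price of staying near the axis during the $\log_2\ln t$ encounters needed to become slow. Neither exponent depends on the frequency or on the phases, and the amplitude enters only through the gap $L$.

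Several questions remain open. Our bounds do not determine the prefactor of $P(t)$ or the time at which the asymptotic regime begins. Since the length of the cascade is an integer, the prefactor may oscillate periodically in $\log_2\ln t$. Exactly monoenergetic or collimated beams are not covered. Theorem 2 is only a lower bound; we expect, but have not proved, that $d_u\to2/3$ as $\alpha\to0$. For three or more disks, it is natural to conjecture that $\ln\Lambda$ is replaced by the escape rate of the slap map of the swept regions.

## References

[1] P. Gaspard, *Chaos, Scattering and Statistical Mechanics* (Cambridge University Press, 1998).

[2] A. Antillón, J. V. José and T. H. Seligman, *Free particle scattering off two oscillating disks*, arXiv:cond-mat/9805312.

[3] P. K. Papachristou, F. K. Diakonos, E. Mavrommatis and V. Constantoudis, *Nonperiodic delay mechanism in time-dependent chaotic scattering*, arXiv:nlin/0012030.

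[4] P. K. Papachristou, F. K. Diakonos, V. Constantoudis, P. Schmelcher and L. Benet, *Scattering off two oscillating disks: Dilute chaos*, Phys. Rev. E **70**, 056215 (2004).

[5] I. Brouzos *et al.*, *Scattering off an oscillating target: Basic mechanisms and their impact on cross sections*, arXiv:0901.0153.

[6] F. Lenz, F. K. Diakonos and P. Schmelcher, *Scattering dynamics of driven closed billiards*, EPL **79**, 20002 (2007).

[7] F. Koch *et al.*, *Dynamical trapping and chaotic scattering of the harmonically driven barrier*, arXiv:0901.0099.

[8] A. Cintio and F. Cornolti, *Non-perturbative features of driven scattering systems*, arXiv:1206.1922.

[9] J. De Simoi and D. Dolgopyat, *Dispersing Fermi–Ulam models*, arXiv:2003.00053.

[10] R. Markarian, E. Pujals and M. Sambarino, *Pinball billiards with dominated splitting*, Ergodic Theory Dynam. Systems **30**, 1757 (2010); A. Arroyo, R. Markarian and D. P. Sanders, arXiv:0902.1563.

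[11] L. N. Vaserstein, *On systems of particles with finite-range and/or repulsive forces*, Commun. Math. Phys. **69**, 31 (1979).

[12] N. Chernov and R. Markarian, *Chaotic Billiards* (American Mathematical Society, 2006).
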